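\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\A{\mathrm{A}} \newcommand\Alt{\mathrm{Alt}} \newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}} \newcommand\Cen{\mathbf{C}} \newcommand\GL{\mathrm{GL}}
\newcommand\Hol{\mathrm{Hol}} \newcommand\Inn{\mathrm{Inn}} \newcommand\M{\mathrm{M}}
\newcommand\Out{\mathrm{Out}} \newcommand\PSL{\mathrm{PSL}} \newcommand\Sp{\mathrm{Sp}}
\newcommand\Sy{\mathrm{S}} \newcommand\Sym{\mathrm{Sym}} \newcommand\F{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cayley graphs on almost simple groups: a short proof]{A short proof of the automorphism theorem for Cayley graphs on almost simple groups with normal connection sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

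\begin{abstract}
Cao, Lv and Xia recently described the automorphism groups of connected Cayley graphs on almost simple groups with normal connection sets. We give a shorter proof, which also covers disconnected graphs. Its main step extends an automorphism from the socle $T$ to further cosets of $T$, using only the maximality of diagonal subgroups of $T\times T$. The classification of Liebeck, Praeger and Saxl is still used, once. The theorem on lexicographic products, the bound on $|\Out(T)|$ and the computer calculation in the original proof are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups in this paper are finite. Given a group $G$ and a subset $S=S^{-1}$ of $G\setminus\{1\}$, the \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and the neighbourhood of $x$ is $Sx$. The \emph{connection set} $S$ is \emph{normal} if it is a union of conjugacy classes. Such graphs are also called quasiabelian~\cite{Zgrablic} or central~\cite{PV}.

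We consider \emph{almost simple} groups $G$. Thus $T\leq G\leq\Aut(T)$, where the \emph{socle} $T$ is a nonabelian simple group, identified with $\Inn(T)$. Automorphism groups were first found for particular graphs of this kind, such as derangement graphs~\cite{DengZhang} and complete transposition graphs~\cite{Ganesan}. Ponomarenko and Vasil'ev~\cite{PV} obtained a general structure theory in terms of generalized wreath products, together with a polynomial-time algorithm. Cao, Lv and Xia~\cite{CLX} then gave an explicit formula in terms of $S$. Our purpose is to simplify the proof of their formula, and we keep their notation.

For $y\in G$, the permutations $L(y)$, $R(y)$ and $\iota$ of $G$ send $x$ to $y^{-1}x$, $xy$ and $x^{-1}$, respectively. A subscript indicates the underlying group when necessary. The stabilizer of $S$ in $\Aut(G)$ is $\Aut(G,S)$. A coset $Tg$ is \emph{$S$-partial} if it meets both $S$ and $G\setminus S$. For $\Gamma=\Cay(G,S)$, we denote by $\Gamma(x)$ the neighbourhood of $x$ and by $\Gamma[U]$ the subgraph induced on $U$. If $N\trianglelefteq G$, then $\Gamma/N$ is the graph on the $N$-cosets in which two distinct cosets are adjacent when an edge of $\Gamma$ joins them.

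\begin{theorem}[{\cite[Theorem~1.1]{CLX}}]\label{thm:main}
Suppose that $G$ is almost simple with socle $T$ and that $\Gamma=\Cay(G,S)$ with $S$ normal. Write $P$ for the subgroup of $G$ generated by $T$ and the $S$-partial $T$-cosets, and put
\[
D=\{g\in G\mid Sg\setminus\{1\}=S\setminus\{g\}\},\qquad H=PD,\qquad K=TD.
\]
These three sets are normal subgroups of $G$, and $K\leq H$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item\label{item:blocks} $\Aut(\Gamma)$ preserves the partition of $G$ into $H$-cosets and the partition into $K$-cosets.
\item\label{item:wreath} Taking the wreath products with respect to these two partitions, we have
\[
\Aut(\Gamma)=\bigl(\Aut(\Gamma[H])\wr\Sym(G/H)\bigr)\cap\bigl(\Sym(K)\wr\Aut(\Gamma/K)\bigr).
\]
\item\label{item:local} If $D\neq1$, then $\Aut(\Gamma[H])=\Sym(H)$. If $D=1$, then
\[
\Aut(\Gamma[H])=\bigl(R_H(H)\rtimes\Aut(H,S\cap H)\bigr)\rtimes\langle\iota_H\rangle.
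\]
\end{enumerate}
\end{theorem}

The statement in~\cite{CLX} assumes that $\Gamma$ is connected. We do not need this.

\begin{remark}\label{rem:simpler}
The proof is simpler than that of~\cite{CLX} in three respects.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We compare a graph automorphism directly with a conjugation of $\Aut(T)$ (Lemma~\ref{lem:extend}). This one step replaces the successive proofs in~\cite[Lemmas~3.1 and~3.3]{CLX} that the vertex stabilizer is faithful on $T$, normalizes the translations by $T$, and respects multiplication.
\item One count, made inside a single coset, shows that $T$ is a block whenever $D=1$ (Lemma~\ref{lem:socle}). Hence the cases $P=T$ and $P>T$ need not be separated, and neither Sabidussi's theorem~\cite{Sabidussi} nor Quick's bound on $|\Out(T)|$~\cite{Quick} is used.
\item The required fact about primitive groups (Lemma~\ref{lem:primitive}) is derived by hand. In~\cite{CLX} its derivation is omitted, and one case is referred to \textsc{Magma}.
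\end{enumerate}
\end{remark}

\begin{remark}
Like~\cite{CLX} and~\cite{PV}, we rely on a theorem of Liebeck, Praeger and Saxl (Theorem~\ref{thm:lps}), and so on the Classification of Finite Simple Groups. No lemma of~\cite{CLX} or~\cite{PV} is assumed. The ideas taken from these papers are credited where they occur.
\end{remark}

Section~\ref{sec:preliminaries} contains the background on blocks, twins and primitive groups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:automorphisms}, and Section~\ref{sec:concluding} comments on the role of the classification.

\section{Preliminaries}\label{sec:preliminaries}

For the first two lemmas, $G$ is any group, $\Gamma=\Cay(G,S)$ with $S$ normal, and $A=\Aut(\Gamma)$. Since $\Gamma(x)=Sx=xS$ and $S=S^{-1}$, the group $A$ contains $L(G)$, $R(G)$, $\Aut(G,S)$ and $\iota$. For $N\trianglelefteq G$ and $u,y\in G$ we have
\begin{equation}\label{eq:nbhd}
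\Gamma(u)\cap Ny=(S\cap Nyu^{-1})u.
\end{equation}
A \emph{block} means a block of imprimitivity for $A$, possibly $\{1\}$ or $G$. The following lemma is standard.

\begin{lemma}\label{lem:blocks}
The blocks containing $1$ are exactly the $A_1$-invariant subgroups of $G$. Each of them is normal in $G$, and $A$ permutes its cosets.
\end{lemma}

\begin{proof}
A block $U$ containing $1$ is $A_1$-invariant. For $u\in U$ it meets its image $Uu$, so $Uu=U$ and $U$ is a subgroup. Conversely, if $U$ is an $A_1$-invariant subgroup, then its images under $A=A_1R(G)$ are its right cosets, so it is a block. It is normal because $\Inn(G)\leq A_1$.
\end{proof}

Call two vertices $x$ and $y$ \emph{twins} if $\Gamma(x)\setminus\{y\}=\Gamma(y)\setminus\{x\}$. As observed in~\cite[Lemma~3.4]{CLX}, the set $D$ defined in Theorem~\ref{thm:main} consists of the twins of $1$. We call $\Gamma$ \emph{twin-free} if $D=1$.

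\begin{lemma}\label{lem:twins}
The set $D$ is a block. A normal subgroup $N$ of $G$ lies in $D$ if and only if $\Gamma[N]$ is complete or empty and $S\setminus N$ is a union of $N$-cosets.
\end{lemma}

\begin{proof}
Distinct vertices are twins exactly when the transposition exchanging them lies in $A$. Being twins is therefore an $A$-invariant equivalence relation, and $D$ is one of its classes. Also, $N\subseteq D$ if and only if $A$ contains every permutation supported on $N$. This says that $\Gamma[N]$ is complete or empty and that each vertex outside $N$ is adjacent to all or none of $N$. Now apply~\eqref{eq:nbhd} with $y=1$.
\end{proof}

We next state the classification that we use. Recall that $\Hol(N)=R(N)\rtimes\Aut(N)$ is the normalizer of $R(N)$ in $\Sym(N)$.

\begin{theorem}[{\cite[Theorem~1.4 and Table~2]{LPS}}]\label{thm:lps}
Let $N$ be almost simple, and let $X$ be a primitive subgroup of $\Sym(N)$ containing $R(N)$ but not $\Alt(N)$. Then either $N$ is simple and $X$ is conjugate in $\Sym(N)$ to a subgroup of $\Hol(N)\langle\iota\rangle$, or $X$ is almost simple with socle $Y$ and $(N,Y,Y_1)$ appears in Table~$\ref{tab:lps}$.
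\end{theorem}

\begin{table}[htbp]
\centering
\caption{The exceptions in Theorem~\ref{thm:lps}, with $p$ prime. The last column is used in the proof of Lemma~\ref{lem:primitive}.}\label{tab:lps}
\small
\begin{tabular}{|l|l|l|l|}
\hline
$N$ & $Y$ & $Y_1$ & Obstruction\\
\hline
$\A_5$ & $\PSL_2(59)$ & $59{:}29$ & $5$\\
$\A_7$ & $\A_{11}$ & $\M_{11}$ & $7$\\
$\A_7$ & $\A_{12}$ & $\M_{12}$ & $7$\\
$\A_{p^2-2}$, $p\equiv3\pmod 4$ & $\A_{p^2+1}$ & $\PSL_2(p^2).2$ & size\\
$\Sy_{p-2}$, $p\geq7$ & $\A_p$ & $p{:}\frac{p-1}{2}$ & $5$ if $p=7$, else size\\
$\Sy_{p-2}$, $p\geq7$ & $\A_{p+1}$ & $\PSL_2(p)$ & $5$ if $p=7$, else size\\
$\Sy_5$ & $\A_9$ & $\PSL_2(8).3$ & $5$\\
$\Sy_5$ & $\Sp_6(2)$ & $\mathrm{G}_2(2)$ & $5$\\
$\PSL_2(16).4$ & $\Sp_6(4)$ & $\mathrm{G}_2(4)$ & $17$\\
$\PSL_3(4).2$ & $\M_{23}$ & $23{:}11$ & $5$\\
$\PSL_3(4).2$ & $\M_{24}$ & $\PSL_2(23)$ & $5$\\
\hline
$\Sy_5$ & $\Sp_4(4)$ & $\PSL_2(16).2$ & \\
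$\Sy_5$ & $\Sp_8(2)$ & $\mathrm{O}_8^-(2)$ & \\
$\Sy_5$ & $\Omega_8^+(2)$ & $\Omega_7(2)$ & \\
$\PSL_2(16).4$ & $\Omega_8^+(4)$ & $\Omega_7(4)$ & \\
\hline
\end{tabular}
\end{table}

We need a standard description of the last four rows; see~\cite[Tables~8.14, 8.48 and~8.50]{BHR}. Let $V$ be the natural module of $Y$. Up to an automorphism of $Y$, the subgroup $Y_1$ is the stabilizer of
\begin{itemize}[leftmargin=*]
\item a quadratic form of minus type polarizing to the given form, if $Y$ is symplectic;
\item a nonsingular $1$-space, if $Y$ is orthogonal.
\end{itemize}
The stabilizer in $\Aut(Y)$ of this class of subgroups is the isometry group of $V$ extended by field automorphisms. Since $X=YX_1$ preserves the class, $X$ embeds in the group of $\F_2$-linear bijections of $V$.

The next lemma is~\cite[Lemma~2.6]{CLX}. It was proved in~\cite[Lemma~3.2]{PV} apart from the case $Y=\Sp_8(2)$, by comparing orders and inspecting maximal subgroups. We also begin by comparing orders, and then treat all four remaining rows at once.

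\begin{lemma}\label{lem:primitive}
Let $N$ be almost simple with socle $T$, and let $X$ be a primitive subgroup of $\Sym(N)$ containing $L(N)R(N)$ but not $\Alt(N)$. Then $N=T$ and $X_1\leq\Aut(T)\langle\iota\rangle$.
\end{lemma}

\begin{proof}
Put $M=L(T)R(T)\cong T\times T$. We use that $M$ is perfect and that outer automorphism groups of simple groups are solvable.

Suppose that $N=T$ and $X^\sigma\leq W=\Hol(T)\langle\iota\rangle$ for some $\sigma\in\Sym(T)$. As $W/M\cong\Out(T)\times\mathrm{C}_2$ is solvable, $M^\sigma=M$, and hence $M\trianglelefteq X$. Each $f\in X_1$ then permutes $L(T)$ and $R(T)$, which $\iota$ exchanges. So one of $f$ and $f\iota$ normalizes $R(T)$. It fixes $1$, and therefore lies in $\Aut(T)$.

It remains to exclude Table~\ref{tab:lps}. Here $X/Y$ is solvable, so $M\leq Y$, and $|T|=|M_1|$ divides $|Y_1|$. This fails in the first eleven rows. A prime in the last column divides $|T|$ but not $|Y_1|$. Where that column says ``size'', we have $|Y_1|<m^3<(m-2)!/2=|T|$ with $m=p^2\geq9$ or $m=p\geq11$.

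In the last four rows, let $(r,e)=(5,4)$ if $N=\Sy_5$, and $(r,e)=(17,8)$ otherwise. Then $e$ is the order of $2$ modulo $r$, and $X\leq\GL_{2e}(2)$ acts on $V$ as above. Take $t\in R(T)$ of order $r$. As $r$ is odd, $V$ is the orthogonal sum of the nondegenerate subspaces $[V,t]$ and $\Cen_V(t)$.

Suppose that $\Cen_V(t)\neq0$. If $Y$ is orthogonal, then $\Cen_V(t)$ contains a nonsingular vector. If $Y$ is symplectic, then $t$ fixes one of the quadratic forms on $[V,t]$ with the given polarization, because their number is a power of $2$. Adding a form of suitable type on $\Cen_V(t)$ gives a $t$-invariant form of minus type on $V$. In both cases $t$ lies in a conjugate of $Y_1$, contrary to the regularity of $R(N)$.

Thus $\Cen_V(t)=0$, and $V$ is the sum of two irreducible $\F_2\langle t\rangle$-modules of dimension $e$. The centralizer of $t$ in $\GL_{2e}(2)$ is then $\GL_2(2^e)$ or $\GL_1(2^e)^2$, and has no element of order $4$. But it contains $L(N)\cong N$, which has one.
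\end{proof}

\section{Automorphism groups}\label{sec:automorphisms}

We now adopt the notation of Theorem~\ref{thm:main} and put $A=\Aut(\Gamma)$. Every nontrivial normal subgroup of $G$ contains $T$, and so is almost simple with socle $T$. For $x,\alpha\in\Aut(T)$ we write $x^\alpha=\alpha^{-1}x\alpha$. When $x\in T$, this is the image of $x$ under $\alpha$.

\subsection{Special cases}

We first consider graph automorphisms that act on $T$ as group automorphisms. The idea of moving along partial cosets comes from~\cite[Lemma~3.3]{CLX}, where it is used to prove faithfulness on $T$. Here it identifies the automorphism outright. We work in $\Aut(T)$ because $\alpha$ is not assumed to normalize $G$.

\begin{lemma}\label{lem:extend}
Let $f\in A$ and $\alpha\in\Aut(T)$. If $x^f=x^\alpha$ for all $x\in T$, then $x^f=x^\alpha$ for all $x\in P$.
\end{lemma}

\begin{proof}
Let $M=T\times T$ act on $\Aut(T)$ by $x^{(s,t)}=s^{-1}xt$. The orbits are the $T$-cosets, and $M$ acts on $G$ by automorphisms of $\Gamma$. The stabilizer
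\[
M_u=\{(t,t^u)\mid t\in T\}
\]
is the graph of the automorphism $u$, so it determines $u$. It is maximal in $M$, since a larger subgroup meets the simple group $1\times T$ in a nontrivial normal subgroup. Thus
\begin{equation}\label{eq:generate}
\langle M_u,M_v\rangle=M\quad\text{for distinct }u,v\in\Aut(T).
\end{equation}

Suppose that $f$ and $\alpha$ agree on a coset $Ty\subseteq G$. Let $Tx$ be $S$-partial, and let $u\in Tx^{-1}y$. By~\eqref{eq:nbhd}, the set $C=\Gamma(u)\cap Ty$ is a nonempty proper subset of $Ty$. Since $f$ and $\alpha$ agree on $Ty$,
\[
C^\alpha=C^f=\Gamma(u^f)\cap Ty^\alpha.
\]
As $C$ is $M_u$-invariant, the left side is $M_{u^\alpha}$-invariant. The right side is $M_{u^f}$-invariant. This set is a nonempty proper subset of an $M$-orbit, so~\eqref{eq:generate} forces $u^f=u^\alpha$.

Hence $f$ and $\alpha$ agree on $Tx^{-1}y$. The $S$-partial cosets generate the finite group $P/T$, so starting from $T$ we reach every $T$-coset in $P$.
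\end{proof}

For twin-free graphs, Lemma~\ref{lem:extend} applies to the whole vertex stabilizer, up to inversion. To see this we pass to a minimal block, as in~\cite[Section~4]{PV}, and count neighbourhoods, as in~\cite[Lemma~3.2]{CLX}. The count is confined to one coset by using the kernel of the action on blocks, which is also considered in~\cite{PV}.

\begin{lemma}\label{lem:socle}
If $D=1$, then $T$ is a block and $A_1$ induces on $T$ a subgroup of $\Aut(T)\langle\iota_T\rangle$.
\end{lemma}

\begin{proof}
Let $N$ be minimal among the blocks properly containing $\{1\}$, allowing $N=G$. By Lemma~\ref{lem:blocks}, $T\leq N\trianglelefteq G$. The group $X$ induced on $N$ by its setwise stabilizer in $A$ is primitive and contains $L_N(N)R_N(N)$. By Lemma~\ref{lem:primitive}, it suffices to rule out $X\geq\Alt(N)$.

Suppose that $X\geq\Alt(N)$, so that $\Gamma[N]$ is complete or empty. Let $B$ be the kernel of $A$ on the $N$-cosets. Since $R(N)\leq B$, the group induced by $B$ on $N$ is a nontrivial normal subgroup of $X$, and so contains $\Alt(N)$. Put $n=|N|$, take $u\in G\setminus N$, and let $k=|\Gamma(u)\cap N|$. Every $k$-subset of $N$ has the form $\Gamma(u^b)\cap N$ with $b\in B$, and $u^b$ is one of the $n$ elements of $Nu$. Hence $\binom nk\leq n$, that is, $k\in\{0,1,n-1,n\}$.

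By~\eqref{eq:nbhd}, $k=|S\cap Nu^{-1}|$. Both $S\cap Nu^{-1}$ and $Nu^{-1}\setminus S$ are invariant under conjugation by $T$. Neither is a singleton, because $\Cen_G(T)=1$ and $1\notin Nu^{-1}$. So $k\in\{0,n\}$ for every $u\notin N$, and $S\setminus N$ is a union of $N$-cosets. Lemma~\ref{lem:twins} now gives $N\leq D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twinfree}
If $D=1$, then $P$ is a block and $A_1$ induces on $P$ a subgroup of $\Aut(P,S\cap P)\langle\iota_P\rangle$.
\end{lemma}

\begin{proof}
Let $f\in A_1$. By Lemmas~\ref{lem:socle} and~\ref{lem:extend}, after replacing $f$ by $f\iota$ if necessary, $f$ agrees on $P$ with conjugation by some $\alpha\in\Aut(T)$. As $f$ preserves $S=\Gamma(1)$ and permutes the $T$-cosets, it permutes the $S$-partial ones. Together with $T$ these generate $P$, so $P^f=P^\alpha=P$ and $f|_P\in\Aut(P,S\cap P)$. Since $\iota$ also preserves $P$, the subgroup $P$ is $A_1$-invariant, and Lemma~\ref{lem:blocks} applies.
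\end{proof}

\subsection{General case}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemmas~\ref{lem:blocks} and~\ref{lem:twins}, $D$ is a block and a normal subgroup of $G$.

First suppose that $D\neq1$. Then $T\leq D$, so Lemma~\ref{lem:twins} with $N=T$ gives $P=T$, and $H=K=D$. The same lemma with $N=D$ shows that $\Gamma[H]$ is complete or empty and that $S\setminus H$ is a union of $K$-cosets. In particular, \ref{item:blocks} and~\ref{item:local} hold.

Next suppose that $D=1$. Then $K=T\leq P=H$, and $S\setminus H$ is a union of $K$-cosets by the definition of $P$. Lemmas~\ref{lem:socle} and~\ref{lem:twinfree} show that $K$ and $H$ are blocks, which gives their normality and~\ref{item:blocks}.

For~\ref{item:local}, note that $\Gamma[P]=\Cay(P,S\cap P)$ has the same partial cosets as $\Gamma$. It is also twin-free. Otherwise its twins of $1$ would include $T$; as $S\setminus P$ is a union of $T$-cosets, Lemma~\ref{lem:twins} would then give $T\leq D$. Applying Lemma~\ref{lem:twinfree} to $\Gamma[P]$, we find that the stabilizer of $1$ in $\Aut(\Gamma[P])$ is $E\langle\iota_P\rangle$, where $E=\Aut(P,S\cap P)$. The involution $\iota_P$ centralizes $E$, and lies outside $E$ because $P$ is nonabelian. So $R_P(P)\rtimes E$ has index $2$ in $\Aut(\Gamma[P])$, with complement $\langle\iota_P\rangle$. This proves~\ref{item:local}.

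In both cases~\ref{item:wreath} follows by the usual argument for generalized wreath products, as in~\cite[Lemma~2.9]{CLX}. The first wreath product consists of the permutations that permute the $H$-cosets and preserve adjacency within them. The second consists of those that permute the $K$-cosets and induce automorphisms of $\Gamma/K$. By~\ref{item:blocks}, both contain $A$. Conversely, since $S\setminus H$ is a union of $K$-cosets, vertices $u$ and $v$ in different $H$-cosets are adjacent exactly when $Ku$ and $Kv$ are adjacent in $\Gamma/K$. A permutation in both wreath products therefore preserves adjacency between $H$-cosets as well as within them, and so lies in $A$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The Classification of Finite Simple Groups enters only through Lemma~\ref{lem:primitive}, which is invoked only in the first paragraph of the proof of Lemma~\ref{lem:socle}. Everything else in Section~\ref{sec:automorphisms} is elementary. In particular, Lemma~\ref{lem:extend} does not depend on the classification, and it needs no hypothesis on twins or blocks.

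When $G$ is simple, Theorem~\ref{thm:main} is little more than Lemma~\ref{lem:primitive} applied to $\Aut(\Gamma)$. We do not know how to prove this case without the classification.

\end{document}
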